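\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\neqm}{\mathrm{neq}}
\newcommand{\proj}{\hat{\Pi}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ap}{\mathcal{A}}
\newcommand{\shell}{\hat{\Gamma}}

\title{Repeated aperiodicity is necessary and sufficient\\ for macroscopic thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the finite-time thermalization of a macroscopic observable, from arbitrarily far out of equilibrium, by the probability that a subspace returns to itself $n$ times in a row under projective measurements. Vikram recently bounded the time spent out of equilibrium using a single return. That bound scales as $(D_{\neqm}/D_I)^{1/2}$ with the dimensions of the nonequilibrium and initial subspaces, so at accessible times it reaches only ensembles on the verge of equilibrium. We prove an inequality that contains it at $n=1$ and lowers the scaling to $(D_{\neqm}/D_I)^{1/2n}$ when the $n$ returns are those of the nonequilibrium subspace. The bound holds for every Hamiltonian and is optimal up to a factor of $5$. For $n$ of the order of the particle number, it covers every pure state in an energy shell. We also prove a converse: measurements made forward in time locate the worst-case thermalization time up to a factor linear in the particle number, and echo measurements remove this factor. For finite-range lattice systems, the return probabilities of one finite block certify thermalization at all larger sizes, and a suitable block exists whenever all states thermalize on a size-independent timescale.
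\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Macroscopic thermalization far from equilibrium}

\subsubsection{Thermalization from a single return}

A macroscopic observable of an $N$-particle system, such as a spin density, lies close to its equilibrium value on nearly all of the Hilbert space. Its remaining eigenvectors span a nonequilibrium subspace $\HH_{\neqm}$, with projector $\proj_{\neqm}$ and dimension $D_{\neqm}$. In the approach that goes back to von Neumann~\cite{vN,Tasaki16}, the observable thermalizes if the state has little weight in $\HH_{\neqm}$ at most times. For the uniform ensemble on a subspace $\HH_I$ of initial states, with projector $\proj_I$ and dimension $D_I$, the average of this weight over an interval $\TT$ is
\begin{equation}
\bar p[\HH_I,\TT]\equiv\int_{\TT}\frac{\diff t}{|\TT|}\,\frac{1}{D_I}\Tr\left[e^{-i\hat Ht}\proj_Ie^{i\hat Ht}\,\proj_{\neqm}\right].
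\label{eq:pbar}
\end{equation}

Criteria based on energy eigenstates control $\bar p$ over infinite intervals~\cite{Tasaki16}. Vikram~\cite{Vikram} obtained a criterion for finite ones. Let the aperiodicity $\ap[\HH_I]$ be the reciprocal of the return probability of $\HH_I$, averaged over pairs of times in $[0,T]$. The main thermalization result of Ref.~\cite{Vikram} is that
\begin{equation}
\bar p[\HH_I,[0,RT]]\leq\sqrt{\frac{D_{\neqm}}{D_I\,\ap[\HH_I]}}\qquad\text{for all }R\in\mathbb N,
\label{eq:source}
\end{equation}
followed by Markov's inequality. It needs no information about the observable beyond $D_{\neqm}$.

\subsubsection{Can return probabilities see past the edge of equilibrium?}
\label{sec:obstacle}

\paragraph{An obstacle for observable-independent criteria} The reach of Eq.~\eqref{eq:source} is limited, as the snapshot construction of Refs.~\cite{GHT,Malabarba} shows. Let $W$ be the width of the spectrum, and shift $\hat H$ so that $\|\hat H\|=W/2$. Divide $[0,T]$ into $\lfloor WT/2\rfloor+1$ equal parts with midpoints $s_j$. At every time in $[0,T]$, a unit vector that started in $\HH_I$ is within distance $1/2$ of some $e^{-i\hat Hs_j}\HH_I$. The span of these snapshots has dimension at most $D_I(1+WT/2)$, and it holds at least $3/4$ of the weight throughout.

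This span could be the nonequilibrium subspace. Thus \emph{no} criterion that knows the observable only through $D_{\neqm}$ can give $\bar p<3/4$ once $D_{\neqm}\geq D_I(1+WT/2)$. Applying Eq.~\eqref{eq:source} to the span also gives $\ap[\HH_I]\leq 2+WT$.

For $W=O(N)$ and polynomial $T$, Eq.~\eqref{eq:source} therefore requires $D_I\geq D_{\neqm}/\mathrm{poly}(N)$. For a spin density, any fixed increase of the tolerance shrinks $D_{\neqm}$ exponentially in $N$. Such an ensemble then lies within the increased tolerance at all times by counting alone, so no change of order one is being predicted. Ref.~\cite{Vikram} discusses this difficulty. It finds that pure states need exponentially long observation times, and it treats states far from equilibrium through an unproved hypothesis of ``equilibration cascades''.

\paragraph{Our results} We remove this restriction by recording more than one return. Let $r_n$ be the probability of $n$ successive returns at randomly chosen times, and set $\ap^{(n)}=r_n^{-1/n}$. Theorem~\ref{thm:main} gives Eq.~\eqref{eq:source} when applied to $\HH_I$ at $n=1$. Applied to $\HH_{\neqm}$, it gives
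\begin{equation}
\bar p[\HH_I,[0,RT]]\leq 5\left(\frac{D_{\neqm}}{D_I}\right)^{1/2n}\frac{1}{\sqrt{\ap^{(n)}[\HH_{\neqm}]}}\qquad\text{for every }\HH_I.
\label{eq:preview}
\end{equation}
For $n\geq\ln D_{\neqm}=O(N)$, the dimension factor is at most $\sqrt e$ even for a single pure state. Theorem~\ref{thm:converse} shows that $\ap^{(n)}$ really is large whenever all states thermalize, so this criterion misses no such system. Equation~\eqref{eq:preview} depends on the observable, which the obstacle above shows to be unavoidable. In exchange, one measured number serves for all initial states.

\subsection{Relation to other approaches}

\paragraph{Finite-time criteria} Malabarba et al.~\cite{Malabarba} bounded the equilibration time of low-rank projectors. Vikram developed correlator criteria for microscopic thermalization~\cite{VikramETH,VikramOTOC}. We take from these works and Ref.~\cite{Vikram} the idea of extending one observed window to all others by time translation. \'Cwikli\'nski has since obtained two-sided bounds for a fixed subsystem coupled to a maximally mixed bath~\cite{Cw1}, and a necessary and sufficient one-particle return criterion for hopping models~\cite{Cw2}. These results do not treat exponentially rare initial states of a general interacting system.

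\paragraph{Specific models} Every initial state is known to equilibrate macroscopically for free fermions~\cite{TasakiFree}, where the optimal timescale is also known~\cite{HaraKoike}. There are further results for solvable models with perturbations whose strength depends on the system size~\cite{Roos,TasakiIsing,Shiraishi}. Our two theorems assume no such structure.

\paragraph{Repeated measurements} Return statistics under monitoring are studied in connection with quantum recurrence~\cite{BGVW} and the stochastic Zeno effect~\cite{Gherardini}. Quantum union bounds~\cite{Gao} compare monitored and unmonitored probabilities when the outcomes are nearly certain. We need a comparison when the monitored event is very rare, and we have not found one in the literature. Our proof uses the standard Gram operator of a family of projectors (see, e.g., Ref.~\cite{SC}). Its central step is a variant of the Landau--Kolmogorov inequalities for dissipative operators~\cite{Kato,Chernoff}, which we prove from scratch.

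\subsection{Organization}

Sec.~\ref{sec:theorems} defines repeated aperiodicity and states the two theorems, and Sec.~\ref{sec:proof} proves them. Sec.~\ref{sec:corollaries} derives consequences for individual states, thermalization times and the thermodynamic limit, and works through a spin chain. Sec.~\ref{sec:discussion} establishes optimality and examines the cost of the measurements.

\section{Theorems}
\label{sec:theorems}

\subsection{Occupation of a subspace}

The Hilbert space is finite dimensional and $\hat H$ is any Hermitian operator on it. We write $\hat X(t)=e^{i\hat Ht}\hat Xe^{-i\hat Ht}$ and $x_+=\max(x,0)$. Schatten norms are denoted by $\|\cdot\|_p$, and the operator norm by $\|\cdot\|$.

Equilibrium values usually depend on the energy and on other conserved charges. We therefore fix a projector $\shell$ that commutes with $\hat H$, such as an energy shell, and consider initial states in its range. The choice $\shell=1$ is allowed. For a projector $\hat P$ of rank $D_P\geq1$, which need not commute with $\shell$, define the \emph{occupation operator}
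\begin{equation}
\hat O_{\TT}\equiv\int_{\TT}\frac{\diff t}{|\TT|}\,\shell\hat P(t)\shell .
\end{equation}
For $\hat P=\proj_{\neqm}$ and $\HH_I\subseteq\ran\shell$, we have $\bar p=\Tr[\proj_I\hat O_\TT]/D_I$.

It is enough to bound $\bar p$. Take any orthonormal basis of $\HH_I$, and let $f_{\mathrm{eq}}$ be the fraction of pairs (basis state, time in $\TT$) with equilibrium weight at least $1-\varepsilon$. Markov's inequality gives $f_{\mathrm{eq}}\geq1-\bar p/\varepsilon$, as in Ref.~\cite{Vikram}.

\subsection{Intuition from counting classical visits}

Suppose that the dynamics permutes a finite set of states, and that we inspect the system at $m$ times. Let $\nu(x)$ be the number of these times at which the trajectory of $x$ lies in a region of $D_P$ states. Let $r_n$ be the probability that a trajectory, in the region at the first of $n+1$ randomly selected inspections, is there at the other $n$ as well. Counting in two ways gives
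\begin{equation}
\sum_x\binom{\nu(x)}{n+1}=\binom{m}{n+1}D_P\,r_n .
\label{eq:classical}
\end{equation}
If $r_n=0$, no trajectory visits more than $n$ times. For large $m$, at most about $D_Pr_n/\alpha^{n+1}$ trajectories spend a fraction $\alpha$ of their time in the region. So if $r_n$ falls faster than $\alpha^n$, then $O(\ln D_P)$ returns exclude all of them.

This identity fails in quantum mechanics. Each inspection disturbs the state, so $r_n$ describes a different process from the isolated evolution that we wish to predict. Moreover, the moments of $\hat O_\TT$ contain products of projectors in every time order, while a sequence of measurements supplies only one order. We will show that this one order suffices.

\subsection{Repeated aperiodicity \texorpdfstring{$\iff$}{iff} macroscopic thermalization}

A \emph{schedule} consists of a duration $T$, a grid of $q$ times with spacing $\tau=T/q$, and a number $S$ of sweeps through this grid. Its $m=qS$ inspection times are
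\begin{equation}
t_j=\tau\,[(j-1)\bmod q],\qquad j=1,\dots,m .
\end{equation}
A \emph{forward} schedule has $S=1$ and needs no time reversal. An \emph{echo} schedule has $S>1$, with backward evolution between sweeps. A \emph{dense} schedule is the limit $q\to\infty$ at fixed $T$ and $S$. In this limit the averages below become integrals of continuous functions, and $n/m$ becomes $0$.

\begin{definition}[Repeated aperiodicity of a subspace]
\label{def:ap}
Write $\hat P_j=\hat P(t_j)$. For $1\leq n<m$, the $n$-fold return probability and the $n$-fold aperiodicity of $\ran\hat P$ are
\begin{equation}
r_n\equiv\frac{1}{D_P\binom{m}{n+1}}\sum_{j_0<\dots<j_n}\left\|\hat P_{j_n}\shell\hat P_{j_{n-1}}\shell\cdots\shell\hat P_{j_0}\right\|_2^2,\qquad \ap^{(n)}\equiv r_n^{-1/n}\in[1,\infty].
\end{equation}
\end{definition}

To measure $r_n$, select $n+1$ of the inspections at random and prepare $\hat P/D_P$ at the first. At each of the others, measure $\shell$ and then $\hat P$. The probability that all outcomes are positive is $r_n$. For $\shell=1$ and a dense forward schedule, $\ap^{(1)}$ is exactly the aperiodicity of Ref.~\cite{Vikram}.

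\begin{theorem}[Repeated aperiodicity implies macroscopic thermalization]
\label{thm:main}
Set $c_1=1$ and $c_n=5$ for $n\geq2$. Fix a schedule and $1\leq n<m$. Let $\TT=[t_0,t_0+RT]$, with any $t_0\in\mathbb R$ and $R\in\mathbb N$.
\begin{enumerate}
\item \underline{Monitored returns bound unmonitored occupation}: For every projector $\hat P$,
\begin{equation}
\Tr\left[\left(\hat O_\TT-\frac nm\right)_+^{2n}\right]\leq c_n^{2n}\,D_P\,r_n .
\label{eq:master}
\end{equation}
\item \underline{All initial states, for one observable}: For every subspace $\HH_I\subseteq\ran\shell$, including $D_I=1$,
\begin{equation}
\bar p[\HH_I,\TT]\leq\frac nm+\left(\frac{D_{\neqm}}{D_I}\right)^{1/2n}\frac{c_n}{\sqrt{\ap^{(n)}[\HH_{\neqm}]}} .
\label{eq:states}
\end{equation}
\item \underline{All observables, for one initial ensemble}: With $\shell=1$, for every subspace $\HH_{\neqm}$,
\begin{equation}
\bar p[\HH_I,\TT]\leq\frac nm\,\frac{D_{\neqm}}{D_I}+\left(\frac{D_{\neqm}}{D_I}\right)^{1-1/2n}\frac{c_n}{\sqrt{\ap^{(n)}[\HH_I]}} .
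\label{eq:observables}
\end{equation}
\end{enumerate}
\end{theorem}

For a dense forward schedule, the case $n=1$ of Eq.~\eqref{eq:observables} is Eq.~\eqref{eq:source}, with the same constant. The case $n=1$ of Eq.~\eqref{eq:states} already goes further when $m$ is finite. Coincident inspections do not enter $r_1$, so $\ap^{(1)}$ can then be exponentially large in $N$ at finite $T$. Sec.~\ref{sec:example} gives an example.

\begin{theorem}[Macroscopic thermalization implies repeated aperiodicity]
\label{thm:converse}
Fix $T>0$ and $n\geq1$. Use either the dense forward schedule of duration $(n+1)T$, or the dense echo schedule of duration $T$ with $n+1$ sweeps. Then, for every projector $\hat P$,
\begin{equation}
r_n\leq\left(24\,\|\hat O_{[0,T]}\|\right)^n\qquad\text{and}\qquad D_P\,r_n\leq24^n\Tr\left[\hat O_{[0,T]}^{\,n}\right].
\label{eq:converse}
\end{equation}
\end{theorem}

\begin{proof}[Outline of the proofs]
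Lemma~\ref{lem:gram} expresses occupation through the Hermitian part of a triangular operator, and returns through its powers. Lemma~\ref{lem:power} compares the two, and Sec.~\ref{sec:assemble} deduces Theorem~\ref{thm:main}. Theorem~\ref{thm:converse} is the dense limit of Lemma~\ref{lem:converse}.
\end{proof}

\section{Proof}
\label{sec:proof}

\subsection{Visits and returns from one triangular operator}

Let $\hat O=m^{-1}\sum_j\shell\hat P_j\shell$ be the occupation operator of the inspection times. On the auxiliary space $\mathcal G=\bigoplus_{j=1}^m\ran\hat P_j$, define $\hat K$ by its blocks:
\begin{equation}
\hat K_{ij}=\hat P_i\shell\hat P_j\quad\text{for }i>j,\qquad \hat K_{ij}=0\quad\text{for }i\leq j .
\end{equation}
The map $\hat V\psi=(\hat P_j\shell\psi)_{j=1}^m$ into $\mathcal G$ satisfies $\hat V^\dagger\hat V=m\hat O$. The operator $\hat V\hat V^\dagger$ has the same nonzero eigenvalues, and its blocks are $\hat P_i\shell\hat P_j$. Its diagonal blocks are at most the identity, so
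\begin{equation}
0\leq\hat V\hat V^\dagger\leq\hat G\equiv1+\hat K+\hat K^\dagger .
\end{equation}
The ordered eigenvalues of $\hat V\hat V^\dagger$ are therefore bounded by those of $\hat G$.

Because $\hat K$ is triangular, its powers contain only products in the order of the schedule:
\begin{equation}
(\hat K^n)_{ij}=\sum_{j=j_0<j_1<\dots<j_n=i}\hat P_{j_n}\shell\cdots\shell\hat P_{j_0}.
\end{equation}
This sum has at most $\binom{m-2}{n-1}$ terms. We apply the Cauchy--Schwarz inequality to each block and sum over $i$ and $j$. This gives $\|\hat K^n\|_2^2\leq\binom{m-2}{n-1}\binom m{n+1}D_Pr_n$. Using $\binom ab\leq a^b/b!$, we obtain:

\begin{lemma}[One operator encodes both occupation and returns]
\label{lem:gram}
The operator $\hat G=1+\hat K+\hat K^\dagger$ is positive semidefinite, and
\begin{equation}
\Tr\left[(m\hat O-n)_+^{2n}\right]\leq\Tr\left[(\hat G-n)_+^{2n}\right],\qquad
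\|\hat K^n\|_2^2\leq\frac{m^{2n}}{(n-1)!\,(n+1)!}\,D_Pr_n .
\end{equation}
\end{lemma}

\subsection{A small power forces a small Hermitian part}

A general operator can be large even though one of its powers vanishes. The positivity of $\hat G$ limits this. In this subsection, $\hat K$ is any operator with $\hat G=1+\hat K+\hat K^\dagger\geq0$, and $v$ is any unit vector. Set
\begin{equation}
g=\langle v,\hat Gv\rangle,\qquad y=\|\hat K^nv\|^{1/n},\qquad u=1+y .
\end{equation}
For every vector $x$ we have $\mathrm{Re}\,\langle x,(u+\hat K)x\rangle\geq(y+\frac12)\|x\|^2$. Hence $u+\hat K$ is invertible, with
\begin{equation}
\|(u+\hat K)^{-1}\|\leq(y+\tfrac12)^{-1}.
\label{eq:resolvent}
\end{equation}
Introduce
\begin{equation}
\hat Q=\hat K(u+\hat K)^{-1},\qquad \hat B=1+\frac{\hat K+\hat K^\dagger}{u}=\frac{y+\hat G}{u}\geq0 ,
\end{equation}
and note that $1-\hat Q=u(u+\hat K)^{-1}$. Writing an arbitrary vector as $z=(u+\hat K)x$, we find
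\begin{equation}
\|z\|^2-\|\hat Qz\|^2=\|(u+\hat K)x\|^2-\|\hat Kx\|^2=u^2\langle x,\hat Bx\rangle=\|\hat B^{1/2}(1-\hat Q)z\|^2 .
\label{eq:defect}
\end{equation}
In particular, $\|\hat B^{1/2}(1-\hat Q)\|\leq1$.

Now apply $\hat B^{1/2}$ to the decomposition
\begin{equation}
v=\sum_{k=0}^{n-1}(1-\hat Q)\hat Q^kv+\hat Q^nv .
\end{equation}
For the sum, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:defect} give a telescoping bound:
\begin{equation}
\sum_{k=0}^{n-1}\|\hat B^{1/2}(1-\hat Q)\hat Q^kv\|\leq\sqrt n\left[\sum_{k=0}^{n-1}\left(\|\hat Q^kv\|^2-\|\hat Q^{k+1}v\|^2\right)\right]^{1/2}\leq\sqrt n .
\end{equation}
The remainder equals $\hat Q^nv=u^{-1}(1-\hat Q)(u+\hat K)^{-(n-1)}\hat K^nv$. By Eq.~\eqref{eq:resolvent},
\begin{equation}
\|\hat B^{1/2}\hat Q^nv\|\leq\frac{y^n}{u\,(y+\frac12)^{n-1}}\leq\frac yu .
\end{equation}
Since $\|\hat B^{1/2}v\|^2=(y+g)/u$, these two estimates give
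\begin{equation}
y+g\leq u\left(\sqrt n+\frac yu\right)^2=n+ny+2\sqrt n\,y+\frac{y^2}{u}.
\end{equation}
Finally $y^2/u\leq y$, which proves:

\begin{lemma}[Powers control the Hermitian part]
\label{lem:power}
If $\hat G=1+\hat K+\hat K^\dagger\geq0$, then for every unit vector $v$ and every $n\geq1$,
\begin{equation}
\langle v,\hat Gv\rangle\leq n+(n+2\sqrt n)\,\|\hat K^nv\|^{1/n}.
\end{equation}
\end{lemma}

For $\hat K^n=0$ this gives $\hat G\leq n$. That is the same threshold as in the classical count~\eqref{eq:classical}, although the projectors need not commute.

\subsection{From sampled times to all states and intervals}
\label{sec:assemble}

Apply Lemma~\ref{lem:power} to an orthonormal eigenbasis of $\hat G$, and sum the $2n$-th powers:
\begin{equation}
\Tr\left[(\hat G-n)_+^{2n}\right]\leq(n+2\sqrt n)^{2n}\|\hat K^n\|_2^2 .
\end{equation}
We have $(n-1)!\,(n+1)!\geq(n!)^2\geq[(n+1)/e]^{2n}$. We also have $n+2\sqrt n\leq\frac53(n+1)$ and $5e/3<5$. Lemma~\ref{lem:gram} then gives
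\begin{equation}
\Tr\left[(\hat O-n/m)_+^{2n}\right]\leq c_n^{2n}D_Pr_n
\label{eq:discrete}
\end{equation}
for $n\geq2$. For $n=1$, triangularity gives directly $\Tr[(\hat G-1)^2]=2\|\hat K\|_2^2\leq m^2D_Pr_1$, so Eq.~\eqref{eq:discrete} holds with $c_1=1$.

Shifts of the grid cover $\TT$ uniformly:
\begin{equation}
\hat O_\TT=\frac1R\sum_{k=0}^{R-1}\int_0^\tau\frac{\diff s}{\tau}\,\hat O(t_0+kT+s).
\end{equation}
The map $\hat X\mapsto\Tr[(\hat X-n/m)_+^{2n}]$ is unitarily invariant and convex on Hermitian operators. So Eq.~\eqref{eq:discrete} implies Eq.~\eqref{eq:master}, and the dense case follows by taking $q\to\infty$.

Next let $\hat\rho$ be any density operator, and put $\hat X=(\hat O_\TT-n/m)_+$. Jensen's inequality gives $\Tr[\hat\rho\hat X]\leq(\Tr[\hat\rho\hat X^{2n}])^{1/2n}$, and therefore
\begin{equation}
\Tr[\hat\rho\,\hat O_\TT]\leq\frac nm+c_n\left(\|\hat\rho\|\,D_P\,r_n\right)^{1/2n}.
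\label{eq:anystate}
\end{equation}
Taking $\hat P=\proj_{\neqm}$ and $\hat\rho=\proj_I/D_I$ gives Eq.~\eqref{eq:states}.

For Eq.~\eqref{eq:observables}, exchange the two roles by taking $\hat P=\proj_I$ and $\hat\rho=\proj_{\neqm}/D_{\neqm}$. Equation~\eqref{eq:pbar} then reads $\bar p=(D_{\neqm}/D_I)\Tr[\hat\rho\,\hat O_{-\TT}]$. The reflected interval $-\TT$ also has length $RT$, so Eq.~\eqref{eq:anystate} applies to it. This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\subsection{Thermalizing dynamics rarely returns}

For the converse, we must rule out that the measurements themselves hold the system in $\ran\hat P$. We do this by allowing one thermalization window per measurement on average.

Fix $q_0\in\mathbb N$, and let $\tau=T/q_0$ and $m=(n+1)q_0$. The two schedules of Theorem~\ref{thm:converse} are limits of $t_j=(j-1)\tau$ and $t_j=\tau[(j-1)\bmod q_0]$. Extend these formulas to all integers $j$. In either case, any $q_0$ consecutive operators $\shell\hat P_j\shell$ sum to a unitary conjugate of $q_0\hat O'$, where
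\begin{equation}
\hat O'=\frac1{q_0}\sum_{k=0}^{q_0-1}\shell\hat P(k\tau)\shell .
\end{equation}

Consider block-diagonal operators $X=\bigoplus_j\hat X_j$ on $\mathcal G$, and the completely positive map
\begin{equation}
\Psi(X)_j=\sum_{1\leq i<j}e^{-(j-i)/q_0}\,\hat P_j\shell\hat X_i\shell\hat P_j .
\end{equation}
The trace of $\Psi^n(1)$ is the sum in Definition~\ref{def:ap} with extra weights $e^{-(j_n-j_0)/q_0}\geq e^{-(n+1)}$. Since $\binom m{n+1}\geq q_0^{n+1}$, we have
\begin{equation}
D_Pr_n\leq e^{n+1}q_0^{-(n+1)}\Tr\Psi^n(1).
\label{eq:transfer}
\end{equation}

In the sum defining $\Psi(1)_j$, group the indices according to $kq_0<j-i\leq(k+1)q_0$. Completing the last group only increases this positive operator, and the $k$-th group has weights at most $e^{-k}$. The same argument applies to the adjoint map $\Psi^\dagger$, for which the sum runs over later indices. With $\kappa=e/(e-1)$, we obtain
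\begin{equation}
\|\Psi(1)_j\|_p,\ \|\Psi^\dagger(1)_j\|_p\leq\kappa q_0\|\hat O'\|_p\qquad(1\leq p\leq\infty).
\label{eq:groups}
\end{equation}
For $p=\infty$, iterating the positive map $\Psi$ gives
\begin{equation}
\Tr\Psi^n(1)\leq mD_P\,(\kappa q_0\|\hat O'\|)^n .
\label{eq:normversion}
\end{equation}

For the trace version, put $M=m^{1/n}\kappa q_0\|\hat O'\|_n$. Equation~\eqref{eq:groups} says that $\|\Psi(1)\|_n$ and $\|\Psi^\dagger(1)\|_n$ are at most $M$. Complete positivity allows us to write $\Psi(X)=\Psi(1)^{1/2}Z\,\Psi(1)^{1/2}$ with $\|Z\|\leq\|X\|$. By H\"older's inequality, $\Psi$ has norm at most $M$ from the operator norm to the $n$-norm. The same holds for $\Psi^\dagger$, so by duality $\Psi$ has norm at most $M$ from the $n/(n-1)$-norm to the $1$-norm.

We now use the Riesz--Thorin theorem for Schatten norms~\cite{PisierXu}. It states that a common bound for $p_0\to p_0'$ and $p_1\to p_1'$ also holds along the line segment joining $(1/p_0,1/p_0')$ to $(1/p_1,1/p_1')$. Hence $\|\Psi(X)\|_{n/(k+1)}\leq M\|X\|_{n/k}$ for $k=0,\dots,n-1$. Composing these $n$ bounds gives
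\begin{equation}
\Tr\Psi^n(1)\leq M^n=m\,(\kappa q_0)^n\Tr[(\hat O')^n].
\label{eq:traceversion}
\end{equation}
Inserting Eq.~\eqref{eq:normversion} or \eqref{eq:traceversion} in Eq.~\eqref{eq:transfer} produces the prefactor $(n+1)e^{n+1}\kappa^n\leq(2e^2\kappa)^n<24^n$. Thus:

\begin{lemma}[Low occupation suppresses repeated returns]
\label{lem:converse}
For both schedules above, $r_n\leq(24\|\hat O'\|)^n$ and $D_Pr_n\leq24^n\Tr[(\hat O')^n]$.
\end{lemma}

As $q_0\to\infty$, $\hat O'$ converges to $\hat O_{[0,T]}$. This proves Theorem~\ref{thm:converse}.\hfill$\square$

\section{Corollaries}
\label{sec:corollaries}

Throughout this section, $\hat P$ is a nonequilibrium projector.

\subsection{Counting the states that fail to thermalize}

For an orthonormal set $\{\psi_k\}$ and a nonnegative convex function $\phi$, Jensen's inequality gives $\sum_k\phi(\langle\psi_k,\hat O_\TT\psi_k\rangle)\leq\Tr\phi(\hat O_\TT)$. With $\phi(x)=(x-n/m)_+^{2n}$, Eq.~\eqref{eq:master} then bounds the number of exceptional states.

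\begin{corollary}[Repeated aperiodicity limits the number of slow states]
\label{cor:count}
In any orthonormal set in $\ran\shell$, the number of states whose average nonequilibrium weight over $\TT$ is at least $n/m+\eta$, for $\eta>0$, does not exceed
\begin{equation}
D_{\neqm}\left(\frac{c_n^2}{\eta^2\ap^{(n)}}\right)^n .
\label{eq:count}
\end{equation}
If this is less than $1$, there is no such state. In particular, every energy eigenstate in $\ran\shell$ then has $\langle E|\proj_{\neqm}|E\rangle<n/m+\eta$.
\end{corollary}

The last statement derives strong macroscopic eigenstate thermalization, at a finite tolerance, from finite-time data.

The count remains informative when some states do fail, as in systems with many-body scars. Suppose that at most $D_*$ eigenvalues of $\hat O_{[0,T]}$ exceed $\delta<1$. Then $\Tr[\hat O_{[0,T]}^n]\leq D_*+D_{\neqm}\delta^{n-1}$. Choose $n=1+\lceil\ln D_{\neqm}/\ln(1/\delta)\rceil$ and either schedule of Theorem~\ref{thm:converse}. The bound~\eqref{eq:count} is then at most $(D_*+1)(600/\eta^2)^n$. At fixed $\eta$, it overestimates the entropy per particle of the slow states by only $O(1/\ln(1/\delta))$ as $N\to\infty$.

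\subsection{The worst-case thermalization time}

Let $w(T)=\|\hat O_{[0,T]}\|$. This is the largest average nonequilibrium weight over all states in $\ran\shell$ and all windows of length $T$. For $n\geq\ln D_{\neqm}$ and a dense schedule, Eq.~\eqref{eq:master} gives $w^2\leq25e/\ap^{(n)}$ at the duration of that schedule. Combining this with Theorem~\ref{thm:converse} and $25e<68$, we get:

\begin{corollary}[A necessary and sufficient criterion for all states]
\label{cor:iff}
Let $n\geq\max(1,\ln D_{\neqm})$. For the echo and forward schedules of Theorem~\ref{thm:converse}, respectively,
\begin{equation}
\frac{w(T)^2}{68}\leq\frac1{\ap^{(n)}_{\mathrm{echo}}}\leq24\,w(T),\qquad
\frac{w((n+1)T)^2}{68}\leq\frac1{\ap^{(n)}_{\mathrm{forward}}}\leq24\,w(T).
\end{equation}
\end{corollary}

The constants depend neither on $N$ nor on $\hat H$. If all states thermalize within a time $T$, forward measurements reveal this within a time $O(NT)$, and echo measurements reveal it for windows of length $T$ itself. By comparison, Eq.~\eqref{eq:source} needs a time of order $D_{\neqm}/W$ for a pure state, however quickly that state actually thermalizes. No assumption about intermediate distances from equilibrium enters, so the cascade hypothesis of Ref.~\cite{Vikram} is not needed.

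\subsection{The thermodynamic limit from a single block}
\label{sec:block}

For local dynamics, $n$ need not grow with the system. That Lieb--Robinson bounds let small systems confirm equilibration over a limited time was noted in Ref.~\cite{Wilming}. A bound that holds for all states can also be restarted at any later time.

Fix a translation-invariant, finite-range spin interaction on $\mathbb Z^d$ and a local observable $\hat a$ with $\|\hat a\|\leq1$. We take the equilibrium value of $\hat a$ to be zero. A value that depends on the local energy density can be subtracted in the definition of $\hat a$. On a cube whose side $L$ is a power of two, let $\hat H_L$ and $L^d\hat A_L$ be the sums of the interaction terms and of the translates $\hat a_x$ that fit inside. Set $\shell=1$, and let $w_L(\epsilon,T)$ be the worst-case occupation of the subspace $|\hat A_L|>\epsilon$.

Divide the cube into blocks $b$ of side $\ell$. A superscript $0$ denotes evolution with the couplings between blocks removed. We use the Lieb--Robinson bound in the following standard form~\cite{LR,NOS}. If $\hat a_x$ is supported at distance $s$ from the complement of its block, then
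\begin{equation}
\|\hat a_x(t)-\hat a_x^0(t)\|\leq C_0e^{v_0|t|-s},
\end{equation}
with $C_0$ and $v_0$ independent of $L$ and $\ell$.

Only a fraction $O((1+s)/\ell)$ of the sites lie within distance $s$ of a block boundary. Averaging over $x$, and using the trivial bound $2$ near the boundaries, gives
\begin{equation}
\Big\|\hat A_L(t)-\operatorname*{avg}_b\hat A_b^0(t)\Big\|\leq\frac{C(1+T)}{2\ell}\qquad(0\leq t\leq T).
\end{equation}
Here $C$ depends only on the interaction and on the support of $\hat a$. The operators $\hat A_b^0(t)$ commute, so the square of their average is at most the average of their squares. Also $\hat A_b^2\leq\epsilon^2+\hat P_b$, where $\hat P_b$ projects onto $|\hat A_b|>\epsilon$. Therefore
\begin{equation}
\int_0^T\frac{\diff t}T\,\hat A_L(t)^2\leq\epsilon^2+w_\ell(\epsilon,T)+\frac{C(1+T)}\ell .
\end{equation}
Bounding $w_\ell$ by Eq.~\eqref{eq:master}, the right-hand side is at most
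\begin{equation}
\beta\equiv\epsilon^2+\frac nm+c_n(D_Pr_n)^{1/2n}+\frac{C(1+T)}\ell .
\end{equation}
In this expression $D_P$ and $r_n$ refer to one isolated block, and the third term is zero if $D_P=0$. Chebyshev's inequality gives $w_L(\epsilon',T)\leq\beta/\epsilon'^2$ for all $L\geq\ell$ and $\epsilon'>0$.

Conversely, suppose that $\limsup_Lw_L(\epsilon,T)\leq\delta$. Choose $\ell$ so large that $w_\ell(\epsilon,T)\leq2\delta$ and $C(1+T)/\ell\leq\delta$. Take an echo schedule with $n\geq\max(1,\ln D_P)$ and $n+1$ sweeps. By Theorem~\ref{thm:converse}, a sufficiently fine but finite grid gives $\beta\leq\epsilon^2+5\sqrt{48e\delta}+2\delta$. We have shown:

\begin{corollary}[One finite block certifies all system sizes]
\label{cor:block}
For every $L\geq\ell$, every initial state and every window of length $T$, the average probability of measuring $|\hat A_L|>\epsilon'$ is at most $\beta/\epsilon'^2$. Moreover, the following are equivalent:
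\begin{enumerate}
\item For all $\epsilon,\delta>0$ there is a finite $T$ with $\limsup_{L\to\infty}w_L(\epsilon,T)\leq\delta$.
\item $\beta$ can be made arbitrarily small by finite choices of the block, the tolerance, the schedule and $n$.
\end{enumerate}
\end{corollary}

The number of spins, the evolution time and the precision needed in this test are all independent of $L$.

\subsection{Example: relaxation of staggered magnetization}
\label{sec:example}

Take an open chain of $N$ spins, with $N$ even, and let
\begin{equation}
\hat H=\frac12\sum_j\left(\hat\sigma_j^x\hat\sigma_{j+1}^x+\hat\sigma_j^y\hat\sigma_{j+1}^y\right),\qquad\hat A=\frac1N\sum_j(-1)^j\hat\sigma_j^z .
\end{equation}
After a Jordan--Wigner transformation, $\hat A$ couples the fermion modes $k$ and $\pi-k$. Here $k=\pi l/(N+1)$, with $l=1,\dots,N/2$. With $\hat b_k=-\hat c_k^\dagger\hat c_{\pi-k}$ and $\omega_k=4\cos k$,
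\begin{equation}
\hat A(t)=\hat Z(t)+\hat Z(t)^\dagger,\qquad\hat Z(t)=\frac2N\sum_ke^{i\omega_kt}\,\hat b_k .
\end{equation}

\paragraph{One return} Let $\proj_{\neqm}$ project onto $|\hat A|>\epsilon$. For $\lambda>0$ we have $\proj_{\neqm}\leq e^{-\lambda N\epsilon}(e^{\lambda N\hat A}+e^{-\lambda N\hat A})$. For each pair of modes, $e^{i\omega_kt}\hat b_k+\mathrm{h.c.}$ is a Pauli matrix on the two singly occupied states and vanishes on the other two. Hence
\begin{equation}
\Tr\left[e^{\lambda N\hat A(t)}e^{\pm\lambda N\hat A}\right]=2^N\prod_k\left[1+\tfrac12\sinh^2(2\lambda)\,(1\pm\cos\omega_kt)\right],
\end{equation}
and the same holds with $\lambda\to-\lambda$. Using $1+x\leq e^x$, we get
\begin{equation}
\Tr[\proj_{\neqm}(t)\proj_{\neqm}]\leq4\cdot2^N\exp\left[-2\lambda N\epsilon+\tfrac N4\sinh^2(2\lambda)\,(1+|j_N(t)|)\right].
\end{equation}
Here $j_N(t)=(2/N)\sum_k\cos\omega_kt$ tends to the Bessel function $J_0(4t)$.

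Choose $\lambda=\epsilon=0.1$ and a forward schedule with $\tau=20$ and fixed $m$. Since $|J_0(x)|\leq\sqrt{2/\pi x}$, we have $|j_N|\leq0.1$ at all the separations involved once $N$ is large. Then $D_{\neqm}r_1\leq2^Ne^{-0.0088N}$.

Let $\HH_I$ be the subspace $\hat A\geq0.13$. By Stirling's formula, $D_I=2^Ne^{-NI(0.13)+o(N)}$, where $I(a)=\frac12\sum_\pm(1\pm a)\ln(1\pm a)$ and $I(0.13)<0.0085$. Equation~\eqref{eq:states} now gives
\begin{equation}
\bar p\leq\frac1m+e^{-0.00015N}
\end{equation}
on every window of length $20m$, for large $N$. This certifies a macroscopic change in finite time from two-time return probabilities alone. The right-hand side of Eq.~\eqref{eq:source} is exponentially large for the same ensemble.

\paragraph{Many returns, with interactions} The criterion for all states is also met by interacting chains. We check this with a direct estimate and Theorem~\ref{thm:converse}. Since $\hat A^2\leq2(\hat Z^\dagger\hat Z+\hat Z\hat Z^\dagger)$,
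\begin{equation}
\left\|\int_0^T\frac{\diff t}T\,\hat A(t)^2\right\|\leq\frac{16}{N^2}\sum_{k,k'}\left|\sinc\frac{(\omega_k-\omega_{k'})T}2\right| .
\end{equation}
As $N\to\infty$, the sum becomes an integral over $[0,\pi/2]^2$. This integral is $O(T^{-1/2})$, because $|\sinc x|\leq|x|^{-1/2}$ and $|\cos k-\cos k'|^{-1/2}$ is integrable.

Now add $g\hat H'$, where $\hat H'$ is any finite-range interaction with uniformly bounded terms. The Lieb--Robinson bound gives $\|[\hat H',\hat A(t)]\|=O(1+|t|)$. By Duhamel's formula, $\hat A(t)$ changes by $O(|g|T^2)$ for $0\leq t\leq T$ and $T\geq1$. For $0<|g|\leq1$, choose $T=|g|^{-2/5}$. Then $\limsup_Nw(T)=O(|g|^{1/5}/\epsilon^2)$.

By Theorem~\ref{thm:converse}, $1/\ap^{(n)}$ obeys the same bound, uniformly in $n$. So the hypothesis of Corollary~\ref{cor:iff} holds at any fixed tolerance for all sufficiently small interaction strengths, with a threshold independent of $N$. Its conclusion includes the N\'eel state, for which $\hat A=1$ initially.

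\section{Discussion}
\label{sec:discussion}

\subsection{Optimality of the bound}

Two examples show that neither term in Eq.~\eqref{eq:states} can be improved in general, apart from the constant $c_n$. Both use a forward schedule and $\shell=1$.

First, let $e^{-i\hat H\tau}$ shift the basis of $\mathbb C^m$ cyclically, and let $\proj_{\neqm}$ project onto $n$ of the basis vectors. Then $r_n=0$ and $\hat O_\TT=n/m$. The first term is therefore attained.

Second, adjoin to $\mathbb C^m$ a zero-energy state $|*\rangle$, and take the nonequilibrium vector to be $\sqrt\alpha\,|*\rangle+\sqrt{1-\alpha}\,|0\rangle$. Its return amplitude between any two distinct inspections is $\alpha$. Form the direct sum of $D_I$ copies of this system and $D_{\neqm}-D_I$ copies of $\mathbb C^m$ with nonequilibrium vector $|0\rangle$. Then $D_{\neqm}r_n=D_I\alpha^{2n}$. The span $\HH_I$ of the states $|*\rangle$ is stationary, and
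\begin{equation}
\bar p=\alpha=(D_{\neqm}r_n/D_I)^{1/2n}.
\end{equation}
Since $m$ can be arbitrarily large, the second term is attained up to the factor $c_n\leq5$, for every $n$ and every $D_I\leq D_{\neqm}$.

\subsection{The cost of observing many returns}

A finite value of $\ap^{(n)}$ at $n=\Theta(N)$ corresponds to an exponentially small probability $r_n$. Sampling it directly in the full system takes exponentially many trials, even though each trial is short.

Without structural assumptions, no other method avoids an exponential cost. Take $D_{\neqm}$ copies of the cyclic shift, each with nonequilibrium vector $|0\rangle$, and suppose that one unknown copy may be frozen. Deciding whether all states thermalize is then an unstructured search. It requires $\Omega(\sqrt{D_{\neqm}})$ uses of $e^{\pm i\hat H\tau}$~\cite{BBBV}.

Corollary~\ref{cor:block} escapes this bound through locality. Its cost can be exponential in the block volume, but it does not grow with the system. The corollary gives no bound on the size of the required block, so the test confirms thermalization when it succeeds and is inconclusive until then. This is consistent with the undecidability of thermalization in general~\cite{SM}.

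\subsection{Remaining questions}

Our results characterize thermalization. They do not show that a generic interacting Hamiltonian thermalizes. The block test is restricted to size-independent timescales, so transport over macroscopic distances must be treated with Corollary~\ref{cor:iff}. We also do not know whether the factor $n+1$ in the duration of the forward schedule can be removed for local Hamiltonians, perhaps by using unsharp measurements. Removing it would make the block test complete without any backward evolution.

\begin{thebibliography}{99}
\bibitem{vN} J. von Neumann, Z. Phys. \textbf{57}, 30 (1929).
\bibitem{Tasaki16} H. Tasaki, ``Typicality of thermal equilibrium and thermalization in isolated macroscopic quantum systems,'' J. Stat. Phys. \textbf{163}, 937 (2016).
\bibitem{Vikram} A. Vikram, ``Aperiodicity is sufficient for macroscopic thermalization,'' arXiv:2608.13462.
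\bibitem{GHT} S. Goldstein, T. Hara, and H. Tasaki, ``On the time scales in the approach to equilibrium of macroscopic quantum systems,'' arXiv:1307.0572.
\bibitem{Malabarba} A. S. L. Malabarba, L. P. Garc\'ia-Pintos, N. Linden, T. C. Farrelly, and A. J. Short, ``Quantum systems equilibrate rapidly for most observables,'' arXiv:1402.1093.
\bibitem{VikramETH} A. Vikram, ``Bypassing eigenstate thermalization with experimentally accessible quantum dynamics,'' arXiv:2504.07729.
\bibitem{VikramOTOC} A. Vikram, ``Provable quantum thermalization without statistical averages,'' arXiv:2604.02417.
\bibitem{Cw1} P. \'Cwikli\'nski, ``Finite-time quantum equilibration from local correlations,'' arXiv:2610.16351.
\bibitem{Cw2} P. \'Cwikli\'nski, ``Gibbs thermalisation from random-regular energy-preserving dynamics,'' arXiv:2612.03620.
\bibitem{TasakiFree} H. Tasaki, Phys. Rev. E \textbf{111}, L062103 (2025).
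\bibitem{HaraKoike} T. Hara and T. Koike, ``Timescale for macroscopic equilibration in isolated quantum systems: A rigorous derivation for free fermions,'' Phys. Rev. Lett. \textbf{137}, 030406 (2026).
\bibitem{Roos} B. Roos, S. Sugimoto, S. Teufel, R. Tumulka, and C. Vogel, ``Macroscopic thermalization for highly degenerate Hamiltonians after slight perturbation,'' J. Stat. Phys. \textbf{192}, 109 (2025).
\bibitem{TasakiIsing} H. Tasaki, ``Full macroscopic thermalization and the formation of Schr\"odinger's cats by unitary time evolution in the weakly perturbed Ising model,'' arXiv:2609.21757.
\bibitem{Shiraishi} N. Shiraishi, ``Provable subsystem thermalization from macroscopically nonuniform initial states,'' arXiv:2612.33816.
\bibitem{BGVW} J. Bourgain, F. A. Gr\"unbaum, L. Vel\'azquez, and J. Wilkening, ``Quantum recurrence of a subspace and operator-valued Schur functions,'' Commun. Math. Phys. \textbf{329}, 1031 (2014).
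\bibitem{Gherardini} S. Gherardini, S. Gupta, F. S. Cataliotti, A. Smerzi, F. Caruso, and S. Ruffo, ``Stochastic quantum Zeno by large deviation theory,'' arXiv:1509.08122.
\bibitem{Gao} J. Gao, ``Quantum union bounds for sequential projective measurements,'' arXiv:1410.5688.
\bibitem{SC} P. Skrzypczyk and D. Cavalcanti, arXiv:1502.04926, Appendix C.
\bibitem{Kato} T. Kato, ``On an inequality of Hardy, Littlewood, and P\'olya,'' Adv. Math. \textbf{7}, 217 (1971).
\bibitem{Chernoff} P. R. Chernoff, ``Optimal Landau--Kolmogorov inequalities for dissipative operators in Hilbert and Banach spaces,'' Adv. Math. \textbf{34}, 137 (1979).
\bibitem{PisierXu} G. Pisier and Q. Xu, ``Non-commutative $L^p$-spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, Vol.~2 (North-Holland, 2003).
\bibitem{Wilming} H. Wilming, M. Goihl, C. Krumnow, and J. Eisert, ``Towards local equilibration in closed interacting quantum many-body systems,'' arXiv:1704.06291.
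\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{NOS} B. Nachtergaele, Y. Ogata, and R. Sims, ``Propagation of correlations in quantum lattice systems,'' J. Stat. Phys. \textbf{124}, 1 (2006).
\bibitem{BBBV} C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, ``Strengths and weaknesses of quantum computing,'' SIAM J. Comput. \textbf{26}, 1510 (1997).
\bibitem{SM} N. Shiraishi and K. Matsumoto, ``Undecidability in quantum thermalization,'' Nat. Commun. \textbf{12}, 5084 (2021).
\end{thebibliography}

\end{document}
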